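\documentclass[12pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
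\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Standard models of complete intersections]{On the Standard Models of Complete Intersections of Large Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth complete intersection whose dimension is large compared with its multidegree has a standard model, in the sense of Corti, over every excellent Dedekind scheme with perfect residue fields. The total space and all geometric fibres are terminal, and the index is bounded in terms of the degrees. No base change is made, and the characteristic is arbitrary, equal or mixed. The proof combines Koll\'ar stability with the strength of polynomials. For $c$ quadrics and algebraically closed residue fields of characteristic $\neq2$, we show that $4c+1$ variables suffice.
\end{abstract}

\maketitle
\tableofcontents

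\section{Introduction}

A Fano variety over the function field of a curve has many models over that curve. Even the models produced by the minimal model program can have multiple fibres and singular points of large index. Corti \cite{Cor} showed how to avoid both defects for del Pezzo surfaces. Here we do so for complete intersections of any multidegree and large dimension.

\subsection{Standard models of Fano fibrations}

Let $C$ be an excellent integral Dedekind scheme whose closed points have perfect residue fields, and let $K$ be its function field. Examples are smooth curves over perfect fields and spectra of rings of integers. Discrepancies are defined as in \cite[Chapter 2]{Kol2}, using all divisors over a scheme.

\begin{defi}
Let $X_K$ be a smooth Fano variety over $K$. A flat projective morphism $\pi:X\to C$ with generic fibre $X_K$ is a \emph{standard model of index $a$} if
\begin{enumerate}
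\item $X$ is normal and terminal,
\item the fibres of $\pi$ are geometrically integral, and
\item $-aK_X$ is Cartier and $\pi$-ample.
\end{enumerate}
\end{defi}

For del Pezzo surfaces, Corti takes $a=1,2,6$ in degree $\geq3$, $2$, $1$ respectively. With these values the following is known.

\begin{thm}[\cite{Cor}, \cite{Kol1}, \cite{AFK}, \cite{Kit}]
Let $C$ be a smooth curve over an algebraically closed field $k$. A smooth del Pezzo surface over $K$ has a standard model in each of these cases: degree $\geq2$ and $k=\mathbb C$; degree $3$; degree $2$ or $4$ and characteristic $\neq2$; degree $1$ and characteristic $\neq2,3$.
\end{thm}

Kitagawa \cite{Kit} also treats intersections of two quadrics of higher dimension. For these he obtains models with integral fibres which are regular in codimension two and have hypersurface singularities. His proof of terminality is specific to threefolds.

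\begin{question}
Which Fano varieties of higher dimension have standard models?
\end{question}

Our main result answers this for complete intersections of a given multidegree in all but finitely many dimensions.

\begin{thm}\label{Main}
For $c\geq1$ and $d\geq2$ there is a number $N_0(c,d)$, independent of $C$, with the following property. Let $X_K\subset\bP^{N-1}_K$ be a smooth complete intersection of $c$ hypersurfaces of degrees $2\leq d_j\leq d$, where $N\geq N_0(c,d)$. Then $X_K$ has a standard model $\pi:X\to C$ of index
\[
a=\lcm(1,2,\ldots,\lfloor d/2\rfloor).
\]
Moreover, $\pi$ is a Mori fibre space, and every geometric fibre of $\pi$ is a Fano weighted complete intersection with terminal singularities.
\end{thm}

For instance, a smooth hypersurface over $\mathbb Q$ of large dimension relative to its degree extends to a family of terminal Fano varieties over all of $\Spec\bZ$.

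The number $N_0$ given by our proof is computable but enormous. Over finite residue fields one needs at least $N>\sum d_j^2$ (Example \ref{Norm}). We do not know whether that inequality suffices.

\begin{rmk}\label{Local}
The problem is local on $C$. Away from finitely many closed points, the equations of $X_K$ define a smooth complete intersection. At each remaining point $p$ we shall construct a finitely generated graded $\cO_{C,p}$-subalgebra of the coordinate ring of $X_K$ which spans it over $K$. These subalgebras spread out and glue, and $X$ is the relative $\Proj$.
\end{rmk}

\subsection{Semistability with auxiliary variables}

Let $R$ be an excellent DVR with uniformizer $t$, fraction field $K$ and perfect residue field $k$. Koll\'ar \cite{Kol1} selects a model of a hypersurface by minimizing its discriminant over all linear changes of coordinates. This cannot give Theorem \ref{Main}: in every dimension there are quartics $Q^2+tG=0$ for which all such changes give a non-reduced central fibre (Example \ref{Quartic}). One has to allow presentations such as
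\[
Q-ty=G+ty^2=0,\qquad \deg y=2.
\]

Abban, Fedorchuk and Krylov \cite{AFK} used one extra variable and one extra equation for del Pezzo surfaces of degree $1$. We use many, of each degree from $2$ to $d/2$. The difficulty is that the new equations can degenerate as badly as the old ones, and repairing them takes still more variables. We control this with a stability condition whose weights grow rapidly with the degree (Definition \ref{DefSS}). Semistability then bounds the number of auxiliary variables in use, so spare ones are always available for a repair.

\begin{thm}\label{Main2}
Let $X_K$ be as in Theorem \ref{Main}, with $C=\Spec R$.
\begin{enumerate}
\item $X_K$ has a semistable model.
\item Every semistable model is a standard model of index $a$, and its geometric central fibre is a terminal Fano variety.
\end{enumerate}
\end{thm}

For quadrics no auxiliary variables occur. The stability condition used in \cite{Kit} for pencils extends directly to any number of quadrics, and we obtain a linear bound.

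\begin{thm}\label{Quadrics}
Suppose that $k$ is algebraically closed of characteristic $\neq2$. Let $X_K\subset\bP^{N-1}_K$ be a smooth complete intersection of $c$ quadrics with $N>4c$. Then $X_K$ has a Koll\'ar semistable model in $\bP^{N-1}_R$. Every such model is a standard model of index $1$, and its central fibre has canonical singularities.
\end{thm}

\subsection{Related works}

In characteristic zero, a family of Fano varieties acquires a klt central fibre after a ramified base change \cite{LX}. See \cite{BIS} for a version over root stacks. For arithmetic uses of models without base change, see \cite{Ti} and \cite{Ta}.

Regularization of forms goes back to Schmidt \cite{Sch}. Proposition \ref{AH} is a weighted form of a theorem of Ananyan and Hochster \cite{AH}; see \cite[Section 3]{BDS} for non-closed fields. We include a proof along their lines. Strength modulo equations of lower degree is the relative rank of \cite{LZ}, and rational singularities of varieties of high rank are studied in \cite{KZ}.

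Our use of jets follows \cite{Mu} and \cite{EM}, with Greenberg's construction \cite{Gr} in mixed characteristic. Minimized systems are also a standard tool for finding $p$-adic zeros, as in \cite{HB} and \cite{Di}. In particular, the Gauss sum count in Section 5 is modelled on Heath-Brown's count over the residue field in the range $N>4c$.

\section{Preliminaries}

\subsection{The strength of forms}

We work in $k[z_1,\ldots,z_M]$, where $k$ is perfect and the variables have positive degrees. A \emph{form} is a homogeneous element of specified positive degree, possibly zero. A \emph{system} is a sequence $f=(f_1,\ldots,f_r)$ of forms. Zero loci are taken over an algebraically closed field $\kappa\supset k$. Unless stated otherwise, codimension is measured in the ambient affine space, and $\codim\emptyset=\infty$. Put
\[
\Sing(f)=\{z\in V(f)\mid \operatorname{rank}(\partial f_j/\partial z_i)(z)<r\}.
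\]

A \emph{cone} is a closed set defined by homogeneous polynomials. Every irreducible component of a cone contains the origin. We often use the following fact, obtained by taking the limit of $\tau\cdot W$ as $\tau\in\bG_m$ tends to $0$.

\smallskip
\noindent\textbf{(L)} \emph{Give the coordinates of an affine space nonnegative weights. For every nonempty closed set $W$, the top-weight parts of the polynomials vanishing on $W$ define a nonempty set of dimension $\dim W$.}
\smallskip

\begin{defi}
The \emph{strength} of a form $u$ is the least $\sigma$ such that $u=\sum_{i=1}^\sigma g_ih_i$ with forms $g_i,h_i$ over $k$ of degree less than $\deg u$. It is $\infty$ if there is no such expression. Strength \emph{modulo} a homogeneous ideal is defined using a congruence instead. The strength of a system is the least strength of a nontrivial $k$-linear combination of members of equal degree.
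\end{defi}

\begin{lem}\label{Reg}
Given $d$, $r$ and a function $B:\mathbb N\to\mathbb N$, there is an integer $B'$ with the following property. Every system $f$ of at most $r$ forms of degree $\leq d$ is a composition $p\circ g$ of systems, where $g$ has $s\leq B'$ members, of degree at most $\max\deg f_j$, and has strength $\geq B(s)$. If $f_1,\ldots,f_\rho$ have equal degree and form a system of strength $>B'$, we can arrange that $g_i=f_i$ for $i\leq\rho$.
\end{lem}

\begin{proof}
Start with $g=f$. If $g$ has $s$ members and strength $<B(s)+s$, make a linear change so that one member has strength $<B(s)+s$, and replace it by the factors in a shortest decomposition. The numbers of members in degrees $d,d-1,\ldots,1$ decrease lexicographically, and at each step there are finitely many possibilities for the new numbers. By K\"onig's lemma the process stops with $s$ bounded by some $B'$. Throughout, $f_j\in k[g]$.

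For the last assertion, write $f_i=\ell_i+q_i$ for $i\leq\rho$. Here $\ell_i$ is a linear combination of members of $g$, and $q_i$ is a polynomial in the members of lower degree. Any combination of the $q_i$ has strength $\leq s$, so the $\ell_i$ are independent. We may therefore exchange $\rho$ members of $g$ for $f_1,\ldots,f_\rho$. This preserves $k[g]$ and lowers the strength by at most $s$.
\end{proof}

\begin{prop}\label{AH}
There is a number $A(d,r,h)$, independent of $k$ and of the variables, such that every system $f$ of $r$ forms of degree $\leq d$ and of strength $\geq A(d,r,h)$ satisfies $\codim\Sing(f)\geq h$.
\end{prop}

\begin{proof}
We use induction on $d$; the case $d=1$ is clear. Assuming $\codim\Sing(f)<h$, we bound the strength of $f$. Let $\Crit(u)$ denote the zero locus of the partial derivatives of $u$.

Every point of $\Sing(f)$ lies in $\Crit(\sum\lambda_jf_j)$ for some $[\lambda]\in\bP^{r-1}$. Hence one of these sets, with $\lambda$ defined over $\bar k$, has codimension $\leq h+r$. By (L) we may discard all terms $\lambda_jf_j$ except those of the highest degree $e$ with $\lambda_j\neq0$. The span of the Galois conjugates of $\lambda$ is defined over $k$ and is spanned by at most $r$ of them. Intersecting the corresponding cones, we find a nontrivial $k$-linear combination $u$ of the members of degree $e$ with $\codim\Crit(u)\leq r(h+r)$. Let $Z$ be a component of $\Crit(u)$ of least codimension.

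We claim that $Z$ is a component of the zero locus of a bounded number of partial derivatives of $u$. Suppose some have been chosen, and all components of their zero locus which contain $Z$ have codimension $\geq i$, where $i<\codim Z$. By B\'ezout's theorem at most $d^i$ of them have codimension $i$. For each of these, add a partial derivative not vanishing on it. This raises $i$ by one, and the claim follows.

The chosen derivatives are forms of degree $<e$. By Lemma \ref{Reg} and induction, they lie in $k[g]$ for a system $g$ of $s$ forms of degree $<e$, with $s$ bounded and $\codim\Sing(g)\geq s+2$. The cone $Y=V(g)$ is a complete intersection which is smooth in codimension one. So it is geometrically normal and integral.

Now $Z$ is a component of $g^{-1}(\overline{g(Z)})$, whence $\dim Z\geq\dim g(Z)+M-s$. The fibre $Z\cap Y$ of $g|_Z$ contains the origin, so it has dimension $\geq M-s$. Thus $Y\subset Z$, and $du=0$ in $\Omega_{k(Y)/k}$.

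In characteristic zero this gives $u|_Y=0$. In characteristic $p$, since $k$ is perfect, $u|_Y$ is a $p$-th power in $k(Y)$. By normality it is the $p$-th power of a form. In both cases $u$ has strength at most $s+1$.
\end{proof}

\subsection{Jets}

For a system $f$ of $r$ forms and $m\geq1$, put
\begin{align*}
J_m(f)&=\{z\in(\kappa[\eps]/\eps^m)^M\mid f(z)=0\}\subset\kappa^{Mm},\\
J^s_m(f)&=\{z\in J_m(f)\mid z\bmod\eps\in\Sing(f)\}.
\end{align*}

\begin{defi}
Let $\eta\geq1$. The system $f$ is \emph{$\eta$-mild} if $\codim J^s_m(f)\geq rm+\eta$ for all $m\geq1$.
\end{defi}

\begin{lem}\label{Normal}
If $f$ is $\eta$-mild, then $\codim J_m(f)=rm$, and $V(f)$ is a geometrically normal integral complete intersection, in which $\Sing(f)$ has codimension $\geq\eta+1$.
\end{lem}

\begin{proof}
Outside $J^s_m(f)$, the set $J_m(f)$ is smooth of codimension $rm$. Over a point of $\Sing(f)$, the fibre of $J_2(f)$ has dimension $\geq M-r+1$. Hence $\dim\Sing(f)\leq M-r-\eta-1$. Normality follows from Serre's criterion, and a normal cone is integral.
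\end{proof}

\begin{lem}\label{SingMild}
Let $f$ consist of $r\geq1$ forms of degree $\leq d$. If $\codim\Sing(f)\geq h:=rd(3r+\eta)$, then $f$ is $\eta$-mild.
\end{lem}

\begin{proof}
Let $I$ be generated by the $f_j$ and the $r\times r$ minors of their Jacobian matrix. These generators have ordinary degree $\leq rd$. Let $C_j\subset(\kappa[\eps]/\eps^j)^M$ be the cone on which $I$ vanishes.

Put $q=\lceil j/(rd)\rceil$, and intersect $C_j$ with the linear space of vectors of polynomials of degree $<q$ in $\eps$. For a point $z$ of the intersection, each generator evaluates to a polynomial of degree $<j$, which must be zero. Hence $z(\tau)\in\Sing(f)$ for all $\tau\in\kappa$. Evaluation at $q$ distinct values of $\tau$ shows that the intersection has codimension $\geq qh$ in the linear space. Every component of $C_j$ meets this space at $0$, so
\[
\codim C_j\geq qh\geq j(3r+\eta)\geq r(2j+1)+\eta .
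\]

Stratify $J^s_m(f)$ by the largest $j\in\{1,\ldots,m\}$ with $z\bmod\eps^j\in C_j$. Strata with $m\leq2j+1$ already have the required codimension.

If $m>2j+1$, some minor has order exactly $j$ at $z$. Fix $z\bmod\eps^{j+1}$, and fix completely the $M-r$ coordinates not involved in this minor. Two solutions $v,v'$ for the other $r$ coordinates satisfy $J\cdot(v-v')=0$, where $J$ is congruent to the Jacobian block modulo $\eps^{j+1}$. As $\det J$ has order $j$, we get $v\equiv v'\bmod\eps^{m-j}$. This adds at least $r(m-2j-1)$ to the codimension, giving $rm+\eta$ in total.
\end{proof}

\begin{lem}\label{Comp}
If $p$ and $g$ are $\eta$-mild, so is $p\circ g$.
\end{lem}

\begin{proof}
Let $p$ have $r$ members and $g$ have $s$. Let $g_m$ be the map induced by $g$ on vectors over $\kappa[\eps]/\eps^m$. Let $\Omega$ be the cone where the differential of $g$ at $z\bmod\eps$ is not surjective. Give every coefficient of $z_i$ the weight $\deg z_i$. By (L) and the mildness of $g$, every fibre of $g_m$ has codimension $\geq sm$, and its intersection with $\Omega$ has codimension $\geq sm+\eta$. Now use
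\[
J^s_m(p\circ g)\subset g_m^{-1}\bigl(J^s_m(p)\bigr)\cup\bigl(\Omega\cap g_m^{-1}(J_m(p))\bigr).\qedhere
\]
\end{proof}

In the next statement, the strength required in degree $e$ does not depend on the number of equations of lower degree. This is what will allow us to choose the weights in Section 3.

\begin{prop}\label{Tower}
Given $d$ and $\eta$, there is a function $\mu:\bZ_{>0}\to\bZ_{>0}$ with the following property. Let $f$ be a system with $r_e$ members of degree $e$ for $e\leq d$, and none of higher degree. Suppose that, for each $e$, every nontrivial combination of the members of degree $e$ has strength $\geq\mu(r_e+\cdots+r_d)$ modulo the members of lower degree. Then $f$ is $\eta$-mild.
\end{prop}

\begin{proof}
By Proposition \ref{AH} and Lemma \ref{SingMild}, there is a function $B$ such that systems of $s$ forms of degree $\leq d$ and strength $\geq B(s)$ are $\eta$-mild. Put $\mu(r)=B'+1$, with $B'$ as in Lemma \ref{Reg}.

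We use induction on the number $r$ of members; the empty system is mild. Let $f_1,\ldots,f_\rho$ be the members of least degree. By Lemma \ref{Reg} we have $f=p\circ g$, where $g$ is $\eta$-mild, $g_i=f_i$ for $i\leq\rho$, and $p=(w_1,\ldots,w_\rho,p_{\rho+1},\ldots,p_r)$ in variables $w_1,\ldots,w_s$.

Let $p'$ be the restriction of $(p_{\rho+1},\ldots,p_r)$ to $w_1=\cdots=w_\rho=0$. A decomposition of a combination of members of $p'$, modulo those of lower degree, gives one for $f$ on substituting $w=g$. Hence $p'$ satisfies the hypothesis and is $\eta$-mild. It follows that $p$ is $\eta$-mild, and Lemma \ref{Comp} applies.
\end{proof}

\section{Stability of weighted systems over a DVR}

\subsection{Weights and semistability}

Let $X_K$ be defined by $F_1,\ldots,F_c\in R[x_1,\ldots,x_N]$, of which $c_e$ have degree $e$. There are only finitely many multidegrees to consider, so we fix one, and we may assume that $c_d\geq1$. Let $\mu$ be the function of Proposition \ref{Tower} for $\eta=2d$.

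Put $\theta_d=1$. For $e=d,d-1,\ldots,2$ define successively
\begin{equation}\label{Const}
\begin{gathered}
n_e=\begin{cases}0&(e>d/2),\\ (d+1)\sum_{e'>e}r_{e'}\theta_{e'}/\theta_e&(e\leq d/2),\end{cases}\\
r_e=c_e+n_e,\qquad \mu_e=\mu(r_e+\cdots+r_d),\qquad\theta_{e-1}=\theta_e/\mu_e .
\end{gathered}
\end{equation}
Put $n=\sum_{e\geq2}n_e$, $r=c+n$ and $s=cd/\theta_1$. These integers do not depend on $N$ or $R$. In Sections 3 and 4 we assume that
\begin{equation}\label{Bound}
N>c+2(r+s).
\end{equation}
This defines $N_0$. It implies $N>\sum d_j$, $N\geq r+2d$ and $\dim X_K\geq3$.

Let $P=R[x_1,\ldots,x_N,y_1,\ldots,y_n]$, where the $x_i$ have degree $1$ and $n_e$ of the $y_i$ have degree $e$. The system
\[
f^0=(F_1,\ldots,F_c,y_1,\ldots,y_n)
\]
has $r_e$ members of degree $e$ and defines $X_K$ in $\Proj P_K$.

Let $G(K)$ be the group of pairs $\gamma=(\alpha,\beta)$ of the following kind. The first entry is a graded $K$-algebra automorphism of $P_K$. The second is an invertible $r\times r$ matrix over $P_K$ whose $(j,l)$ entry is homogeneous of degree $\deg f^0_j-\deg f^0_l$. The group acts on systems by $\gamma\cdot f=\beta\,\alpha(f)$. Define $G(R)$ in the same way.

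Let $A_e$ be the matrix of coefficients of the variables of degree $e$ in their images under $\alpha$. Let $B_e$ be the diagonal block of $\beta$ in degree $e$. Both have entries in $K$. With empty determinants equal to $1$, the functions
\[
\delta_e(\gamma)=\val\det A_e+\val\det B_e,\qquad\Phi(\gamma)=\sum_{e=1}^d\theta_e\,\delta_e(\gamma)
\]
are homomorphisms which vanish on $G(R)$. We call $\gamma$ \emph{effective} if $A_1$ has entries in $R$.

\begin{defi}\label{DefSS}
A \emph{model} is a system $f=\gamma\cdot f^0$ with $\gamma$ effective and all $f_j\in P$. We use the same word for the scheme $X=\Proj P/(f)$, whose generic fibre is $X_K$. A model is \emph{semistable} if $\Phi(\gamma')\geq0$ for every effective $\gamma'$ such that the members of $\gamma'\cdot f$ lie in $P$.
\end{defi}

\subsection{Existence of semistable models}

The lower bound which Koll\'ar obtains from the discriminant comes here from an estimate on strength.

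\begin{proof}[Proof of Theorem \ref{Main2}(1)]
Effective elements are closed under composition, and $\Phi$ takes values in $\theta_1\bZ$. So it suffices to bound $\Phi(\gamma)$ from below over all models $f=\gamma\cdot f^0$; a minimizer is then semistable. Since smoothness is Zariski open, there is $\nu\geq0$ such that every system congruent to $F$ modulo $t^{\nu+1}$ defines a smooth complete intersection over $K$. We claim that
\begin{equation}\label{Delta}
\delta_e\geq-c_e(\nu+d\delta_1/s)\qquad(e\geq2).
\end{equation}
As $\delta_1\geq0$ and $\theta_e\leq1$, this gives $\Phi\geq(\theta_1-cd/s)\delta_1-c\nu=-c\nu$.

Fix $e$ and put $U=B_e^{-1}$. Write $f_{(e)}$ for the column of members of degree $e$, and $I\subset P_K$ for the ideal generated by the members of $f$ of lower degree. Then
\[
\alpha(f^0_{(e)})\equiv Uf_{(e)}\pmod I.
\]
Let $L$ be the $r_e\times n_e$ matrix over $R$ of coefficients of the variables of degree $e$ in $f_{(e)}$. Comparing these coefficients gives $UL=\binom{0}{A_e}$. Choose $W\in GL_{r_e}(R)$ with
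\[
UW=\begin{pmatrix}U_1&0\\ *&U_2\end{pmatrix},\qquad U_1\in GL_{c_e}(K).
\]
Then $W^{-1}L=\binom0{L_2}$ and $A_e=U_2L_2$. Hence
\[
\delta_e=\val\det L_2-\val\det U_1\geq-\val\det U_1 .
\]
This proves \eqref{Delta} if $c_e=0$. Otherwise let $u$ be the largest exponent among the elementary divisors of $U_1$, so that $\delta_e\geq-c_eu$.

There is a primitive row vector $\lambda\in R^{c_e}$ with $\lambda U_1\in t^uR^{c_e}$. The corresponding combination $F_\lambda$ of the $F_j$ of degree $e$ satisfies $\alpha(F_\lambda)\equiv t^up\pmod I$ for some $p\in P$. The left side involves only $x$. Setting $y=0$, we see that $\alpha(F_\lambda)-t^up(x,0)$ is a sum of at most $r$ products of forms over $K$.

Choose $R$-bases $x'_i$ and $x''_i$ of the linear forms with $\alpha(x'_i)=t^{w_i}x''_i$ and $w_1\geq\cdots\geq w_N\geq0$. Then $\sum w_i=\delta_1$, so $w_{s+1}\leq\delta_1/s$. Apply $\alpha^{-1}$ and collect the monomials involving $x'_1,\ldots,x'_s$. We find $H\in R[x]$ such that
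\[
F_\lambda-t^{u-ew_{s+1}}H=\sum_{i=1}^{r+s}g_ih_i
\]
with forms $g_i,h_i\in K[x]$.

Suppose that $u-ew_{s+1}>\nu$. By altering one $F_j$ for which $\lambda_j$ is a unit, we get $F'\equiv F\bmod t^{\nu+1}$ with $F'_\lambda=\sum g_ih_i$. Then $\Sing(F')$ contains the common zeros of $F'$ and all $g_i,h_i$. By \eqref{Bound} this set has positive dimension, contrary to the choice of $\nu$. Hence $u\leq\nu+d\delta_1/s$, and \eqref{Delta} follows.
\end{proof}

\section{Properties of semistable complete intersections}

\subsection{The central fibre}

A bar denotes reduction modulo $t$.

\begin{prop}\label{Central}
If $f$ is a semistable model, then $\bar f$ is $2d$-mild.
\end{prop}

\begin{proof}
We verify the hypothesis of Proposition \ref{Tower}. Both this hypothesis and semistability are invariant under $G(R)$.

\emph{Step 1: there are many unused variables.} For each $e\geq2$, choose a maximal set of members of degree $e$ whose linear parts are independent modulo $t$, and let $\varphi_e$ be their number. Together they form part of a homogeneous coordinate system of $P$. After applying an element of $G(R)$, they are among the $y_i$ and do not occur in the other members. Call these variables \emph{free}. The linear parts of the other members are divisible by $t$.

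Let $2\leq e\leq d/2$. Substitute $t^{-1}y$ for each non-free variable $y$ of degree $e$, and multiply all members of degree $>e$ by $t^d$. The result lies in $P$, so semistability gives
\[
-(n_e-\varphi_e)\theta_e+d\sum_{e'>e}r_{e'}\theta_{e'}\geq0 .
\]
By \eqref{Const} and $r_d\geq1$,
\begin{equation}\label{Free}
\varphi_e\geq1/\theta_e\geq\mu_{e'}\qquad\text{for all }e'>e.
\end{equation}

\emph{Step 2: a short decomposition destabilizes.} Suppose that the hypothesis fails in degree $e$. After an $R$-linear change of the members of that degree, one of them, say $f_1$, satisfies
\[
f_1\in(t,g_1,\ldots,g_\sigma)+I,\qquad\sigma<\mu_e,
\]
where $I\subset P$ is generated by the members of lower degree. Taking the smaller factor of each product, we may assume that the forms $g_i\in P$ have degree $\leq e/2$. We may also assume that they involve no free variable, since the free variables of degree $<e$ lie in $I$. After discarding redundant linear forms and changing the coordinates $x$, we have $g_i=x_i$ for $i\leq l$ and $\deg g_i\geq2$ for $i>l$.

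By \eqref{Free}, we can choose distinct free variables $y_i$, for $l<i\leq\sigma$, with $\deg y_i=\deg g_i$. Define $\alpha$ by
\[
\alpha(x_i)=tx_i\quad(i\leq l),\qquad\alpha(y_i)=ty_i+\alpha(g_i)\quad(l<i\leq\sigma),
\]
and let it fix the other variables. This makes sense because the $g_i$ contain no free variable, and $\alpha(P)\subset P$.

Modulo $t$, each $\alpha(g_i)$ is either zero or a member of $\alpha(f)$ of degree $<e$. We can therefore subtract multiples of such members from $\alpha(f_1)$ and divide by $t$, staying in $P$. The resulting effective element $\gamma$ has
\[
\Phi(\gamma)=\sum_{i=1}^\sigma\theta_{\deg g_i}-\theta_e\leq\sigma\theta_{e-1}-\theta_e<0,
\]
which contradicts semistability.
\end{proof}

\subsection{Singularities of semistable models}

We now pass from the central fibre to the total space. Let $f$ be any system of $r$ forms in $R[z_1,\ldots,z_M]$ whose reduction is $\eta$-mild, and put $Y=\Spec R[z]/(f)$.

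Since $\bar f$ is a regular sequence, $Y$ is a flat complete intersection over $R$. By Lemma \ref{Normal} and semicontinuity for the cone $\Sing(f)$, both fibres are geometrically normal and integral. Hence $Y$ is normal and integral. Its canonical sheaf is generated by the residue $dz/df$.

Let $\cO$ be a complete DVR dominating $R$, with uniformizer $\eps$ and algebraically closed residue field $\kappa$. Every element of $\cO/\eps^m$ is uniquely of the form $\sum_{j<m}[\zeta_j]\eps^j$ with \emph{digits} $\zeta_j\in\kappa$. Here $[\,\cdot\,]$ is the Teichm\"uller lift in mixed characteristic and a coefficient field otherwise. We use the digits to identify $\cO/\eps^m$ with $\kappa^m$.

The ring operations are given by polynomials in the digits or, in mixed characteristic, in their $p$-power roots \cite{Gr}. Thus the vanishing of one digit of a polynomial expression is a closed condition, defined by one equation.

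\begin{lem}\label{Digits}
The set
\[
W=\{z\in(\cO/\eps^m)^M\mid f(z)=0,\ z\bmod\eps\in\Sing(\bar f)\}
\]
has dimension at most $(M-r)m-\eta$.
\end{lem}

\begin{proof}
Give the $j$-th digit of each coordinate the weight $j$. Expand a member $f_l(z)$, including its coefficients, as a sum of terms $[b]\eps^j$ with $b$ a monomial. Each $b$ has weight $\leq j$. Those of weight exactly $j$ add up to the $j$-th jet equation of $\bar f_l$.

Now collect the terms for $j=0,1,\ldots$ in turn. In mixed characteristic this uses
\[
[b]+[b']=[b+b']+\sum_{i\geq1}p^i[S_i(b,b')],
\]
where $S_i$ is a polynomial in $b^{1/p^i}$ and $b'^{1/p^i}$, homogeneous of degree one in $b,b'$. As $p\in(\eps)$, a carry moves to a later position without gaining weight. So in all cases the $j$-th digit of $f_l(z)$ is the $j$-th jet equation plus terms of weight $<j$. The equations of $\Sing(\bar f)$ have weight $0$. By (L), $\dim W\leq\dim J^s_m(\bar f)$.
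\end{proof}

\begin{prop}\label{Disc}
If $E$ is a divisor over $Y$ with centre in $\Sing(\bar f)$, then $a(E,Y)\geq\eta$.
\end{prop}

\begin{proof}
Realize $E$ on a normal affine scheme $Z$, birational and of finite type over $Y$. Embed $Z$ in $\bA^{M+L}_R$ with coordinates $(z,v)$, where $v_i=a_i(z)/b_i(z)$ on $Z$. Put $f'_i=b_iv_i-a_i$. Let $\Lambda$ be the local ring of $\bA^{M+L}_R$ at the generic point of $E$, and let $\fp\subset\Lambda$ be the ideal of $Z$.

Both $\Lambda$ and $\cO_E=\Lambda/\fp$ are regular. So $\fp$ is generated by a regular sequence $g_1,\ldots,g_{r+L}$. The sequence $(f,f')$ generates $\fp$ at the generic point of $Z$. Let $\varpi\in\Lambda$ lift a uniformizer of $\cO_E$. By elementary divisors, we can choose $g$ and $U\in GL_{r+L}(\Lambda)$ such that
\begin{equation}\label{Smith}
U\cdot(f,f')\equiv(\varpi^{\gamma_i}g_i)_i\pmod{\fp^2}
\end{equation}
with $\gamma_i\geq0$. Put $\gamma=\sum\gamma_i$ and $\Delta=\sum\ord_Eb_i$.

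At the generic point of $Z$ we have
\[
\frac{dz}{df}=\pm\Bigl(\prod b_i\Bigr)\frac{dz\wedge dv}{df\wedge df'},
\]
and $dz\wedge dv/dg$ generates $\omega_Z$ at $E$. Therefore $a(E,Y)=\Delta-\gamma$.

Choose $h\in R[z,v]$, invertible in $\Lambda$, such that the following hold where $h\neq0$. The sequence $g$ defines $Z$, the matrix $U$ is invertible, and \eqref{Smith} is valid. On $Z$, the function $\varpi$ defines $E$, and $t$ and the $b_i$ are units times powers of $\varpi$.

Take $\cO\supset\cO_E$ as above, with $\eps$ the image of $\varpi$. For $m\gg0$ put
\[
T=\{w\in(\cO/\eps^m)^{M+L}\mid h(w)\text{ is a unit},\ g_i(w)\equiv0\bmod\eps^{m-\gamma_i}\text{ for all }i\}.
\]
This set contains the point given by $\cO_E\subset\cO$. It is cut out of an open set by $(r+L)m-\gamma$ equations. Hence $\dim T\geq(M-r)m+\gamma$.

Let $w=(z,v)\in T$. Since $m\geq2\gamma$, \eqref{Smith} gives $f(z)=0$ and $f'(w)=0$. On $Z$ we have $t=(\text{unit})\cdot\varpi^e$ with $e\geq1$, and $t$ has order $e$ in $\cO$. As $w$ is a point of $Z$ modulo $\eps^{m-\gamma}$, the element $\varpi(w)$ has order exactly $1$. Consequently $w\bmod\eps$ lies on $E$, so that $z$ lies in the set $W$ of Lemma \ref{Digits}. Also $b_i(z)$ has order $\ord_Eb_i$.

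The equation $b_i(z)v_i=a_i(z)$ now determines all but $\ord_Eb_i$ digits of $v_i$. Thus the fibres of $T\to W$ have dimension $\leq\Delta$, and
\[
(M-r)m+\gamma-\Delta\leq\dim W\leq(M-r)m-\eta.\qedhere
\]
\end{proof}

We return to the ring $P$ of Section 3. Put $\iota=N-\sum d_j>0$. This is the sum of the degrees of the variables minus the sum of the degrees of the equations.

\begin{prop}\label{ProjDisc}
Let $f$ be a system in $P$, with the same degrees as $f^0$, whose reduction is $2d$-mild. Then $X=\Proj P/(f)$ is normal and flat over $R$, its fibres are geometrically normal and integral, and $-aK_X$ is an ample Cartier divisor. If a divisor $E$ over $X$ has its centre in the central fibre, and $X$ is not smooth over $R$ at the generic point of the centre, then $a(E,X)>1$.
\end{prop}

\begin{proof}
Normality, flatness and the assertion on fibres follow from the same properties of the cone $Y$. The locus $V(x_1,\ldots,x_N)$ has codimension $\geq N-r\geq2d$ in each fibre of $Y$. Away from it, $Y$ is a $\bG_m$-torsor over an open subset of $X$.

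Let $x$ be one of the $x_i$ which is nonzero on $Y$. By homogeneity,
\[
dz/df=x^\iota\,\psi\wedge\frac{dx}x
\]
for a rational section $\psi$ of $\omega_X$. Sending $\psi$ to $x^{-\iota}$ identifies $\omega_X$ with $\cO_X(-\iota)$ on this open subset. The degree of every variable divides $a$. Hence $-aK_X$ corresponds to the ample line bundle $\cO_X(a\iota)$. The same holds on the fibres.

Choose a variable $\xi$, of degree $b\leq d$, which does not vanish on the centre of $E$, and put $\phi=\xi/x^b$. On $D_+(\xi)$ the sheaf $\omega_X^{[b]}$ is generated by $\phi^{-\iota}\psi^b$. Write $-\ord_E(\phi)/b=l/q$ in lowest terms, with $1\leq q\leq b$. Then
\[
a(E,X)=\ord_E\psi+\iota l/q .
\]

Choose integers $i,j$ with $il+jq=1$, and a uniformizer $\varpi$ of $\cO_E$. Put $v=x^i\varpi^j$ and $u=x^q\varpi^{-l}$, so that $\varpi=v^qu^{-i}$ and $x=v^lu^j$. The scheme
\[
\Spec\cO_E[v,u^{\pm1}]/(\varpi-v^qu^{-i})
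\]
is regular and has the function field of $Y$. Let $\widetilde E$ be its divisor $v=0$. Then $\ord_{\widetilde E}\xi=0$. For any form $g$ we have $g^b/\xi^{\deg g}\in\cO_E$. Hence $\widetilde E$ has a centre on $Y$, lying over that of $E$.

The canonical sheaf of this scheme relative to $\cO_E$ is generated by $dv\wedge du/d(v^qu^{-i})$. Since the monomial substitution is unimodular, this is a unit times $v^{1-q}dx/x$, in every characteristic. It follows that
\[
a(\widetilde E,Y)+1=\iota l+q\ord_E\psi+q=q\,(a(E,X)+1).
\]

The centre of $\widetilde E$ lies in $\Sing(\bar f)$ or in $V(t,x_1,\ldots,x_N)$. In the first case $a(\widetilde E,Y)\geq2d$ by Proposition \ref{Disc}. Otherwise $Y$ is regular at the generic point of the centre, which has codimension $\geq2d+1$ in $Y$, and again $a(\widetilde E,Y)\geq2d$. Thus $a(E,X)+1\geq(2d+1)/d>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}(2)]
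By Proposition \ref{Central}, Proposition \ref{ProjDisc} applies to a semistable model $X$. Its generic fibre is smooth, and regular schemes are terminal. So $X$ is a standard model of index $a$.

Let $E_0$ be a divisor over $X_{\bar k}$ with centre in the singular locus. Apply Proposition \ref{ProjDisc} to the constant system $\bar f$ over $\bar k[t]_{(t)}$. Blowing up $E_0\times\{0\}$ gives a divisor over this constant family with discrepancy $a(E_0,X_{\bar k})+1$. Hence $a(E_0,X_{\bar k})>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Glue semistable models as in Remark \ref{Local}. As $\dim X_K\geq3$, the Grothendieck--Lefschetz theorem shows that $\cO(1)$ generates the Picard group of $X_K$. The fibres are integral, so $K_X$ and the fibres span the rational class group of $X$. Thus $X$ is $\mathbb Q$-factorial of relative Picard number one.
\end{proof}

\section{Semistable intersections of quadrics}

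In this section $k$ is algebraically closed of characteristic $\neq2$, and $N>4c$. We use Definition \ref{DefSS} with no auxiliary variables and with the weights
\[
\theta_1=2c/N,\qquad\theta_2=1.
\]
We call the resulting notion \emph{Koll\'ar semistability}. It says that a substitution $x_i\mapsto t^{w_i}x_i$, in any coordinates, makes $f_1\wedge\cdots\wedge f_c$ vanish to order at most $\frac{2c}N\sum w_i$. For $c=2$ this is the condition of \cite{Kit}.

\subsection{Existence and linear subspaces}

\begin{lem}\label{QSS}
A Koll\'ar semistable model exists, and its reduction has the following property.

\smallskip
\noindent $(*)$ If the quadrics $\sum\lambda_j\bar f_j$, for $\lambda$ in a subspace of $k^c$ of dimension $\delta>0$, all vanish on a linear subspace of codimension $\sigma$, then $\sigma>2\delta$.
\end{lem}

\begin{proof}
The systems which do not define a smooth complete intersection form a hypersurface $\mathfrak D=0$ by \cite{Be}. Its equation is a semi-invariant of $GL_N\times GL_c$, with character $(\det A_1)^i(\det B_2)^j$, say. Considering scalar matrices gives $j>0$ and $iN=2cj$. Hence
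\[
\val\mathfrak D(\gamma\cdot F)=\val\mathfrak D(F)+j\Phi(\gamma).
\]
The left side is bounded below on models, so $\Phi$ attains a minimum.

In the situation of $(*)$, multiply $\sigma$ suitable coordinates by $t$ and divide $\delta$ equations by $t$. Semistability gives $\delta\leq2c\sigma/N$, and so $\sigma>2\delta$.
\end{proof}

\subsection{Calculation of jets}

\begin{prop}\label{QMild}
A system $f$ of $c$ quadrics over $k$ satisfying $(*)$ is $1$-mild.
\end{prop}

\begin{proof}
For fixed $m$, both $(*)$ and the inequality for $J^s_m(f)$ are constructible conditions on the space of coefficients over $\bZ[1/2]$. So we may assume that $k$ is the algebraic closure of a finite field.

Put $\Lambda=k[\eps]/\eps^m$. For $\lambda\in\Lambda^c$, let $Q_\lambda$ be the symmetric matrix of $\sum\lambda_jf_j$. In a suitable basis $e_1,\ldots,e_N$ of $\Lambda^N$ it is diagonal, with entries $\eps^{m-w_i}$ where $m\geq w_1\geq\cdots\geq w_N\geq0$. Let $D_w\subset\Lambda^c$ be the locally closed set of $\lambda$ with given $w$, and put $|w|=\sum w_i$. By $(*)$, $D_0=\{0\}$. We claim that
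\begin{equation}\label{Dw}
\dim D_w<|w|/2\qquad(w\neq0).
\end{equation}

Fix $\lambda\in D_w$ and put $Q=Q_\lambda$. The set $D_w$ is the inverse image of the orbit of $Q$ under left and right multiplication by $GL_N(\Lambda)$. The stabilizer is open in the linear space $\{(A,B)\mid AQ=QB\}$. So the tangent space to the orbit consists of the matrices $AQ+QB$. Consequently the tangent space $T$ to $D_w$ at $\lambda$ satisfies
\[
Q_{\lambda'}(e_i,e_j)\equiv0\bmod\eps^{m-\max(w_i,w_j)}\qquad(\lambda'\in T).
\]

For $0\leq u<m$, let $T_u\subset k^c$ consist of the coefficients of $\eps^u$ in the elements of $T\cap\eps^u\Lambda^c$. The quadrics belonging to $T_u$ vanish on the span of the $e_i\bmod\eps$ with $w_i<m-u$. This span has codimension $\sigma_u=\#\{i\mid w_i\geq m-u\}$. By $(*)$, either $T_u=0$ or $\dim T_u<\sigma_u/2$. Since $\sum\dim T_u=\dim T$ and $\sum\sigma_u=|w|>0$, we obtain \eqref{Dw}.

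Let $\bF_q$ contain the coefficients of $f$. Let $\chi$ be a nontrivial additive character of $\bF_q$, applied to the coefficient of $\eps^{m-1}$. Then
\[
\#J_m(f)(\bF_q)=q^{-cm}\sum_\lambda\sum_z\chi(z^TQ_\lambda z),
\]
where $\lambda$ and $z$ have entries in $\bF_q[\eps]/\eps^m$. For $\lambda\in D_w$ the inner sum is the Gauss sum of a quadratic form of rank $|w|$ over $\bF_q$. Its absolute value is $q^{Nm-|w|/2}$. By \eqref{Dw},
\[
\#J_m(f)(\bF_q)=q^{(N-c)m}\bigl(1+O(q^{-1/2})\bigr).
\]

Every component of $J_m(f)$ has dimension $\geq(N-c)m$. The Lang--Weil estimate therefore shows that $J_m(f)$ is irreducible of that dimension, for every $m$. Moreover $\Sing(f)\neq V(f)$, since otherwise $\dim J_2(f)>2(N-c)$. Hence $J^s_m(f)$ is a proper closed subset of $J_m(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Quadrics}]
By Lemma \ref{QSS} and Proposition \ref{QMild}, Koll\'ar semistable models exist and have $1$-mild reduction. Such a model $X$ is flat and normal, has geometrically normal integral fibres, and satisfies $\omega_X\cong\cO_X(2c-N)$.

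The complement of the vertex in the cone $Y$ is a $\bG_m$-torsor over $X$. By Proposition \ref{Disc}, every divisor centred in the non-smooth locus of $X$ has discrepancy $\geq1$. So $X$ is terminal. Applying this bound to the constant family, as in the proof of Theorem \ref{Main2}(2), shows that the central fibre is canonical.
\end{proof}

\section{Examples}

The first example, based on the classical norm forms, gives a lower bound for the dimension in Theorem \ref{Main}.

\begin{ex}\label{Norm}
Let $R$ be complete with finite residue field $k$. Let $\nu_j$ lift the norm form of the extension of $k$ of degree $d_j$. In disjoint sets of variables put
\[
F_j=\sum_{i=0}^{d_j-1}t^i\nu_j(x^{(i,j)}).
\]
This uses $\sum d_j^2$ variables. Setting some of them to zero, we reach any $N$ with $c<N\leq\sum d_j^2$. Adding $t^d$ times general integral forms gives a smooth complete intersection $X_K$.

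Over an unramified extension of degree prime to $d!$, the reductions of the $\nu_j$ remain anisotropic. The congruences $F_j\equiv0\bmod t^d$ then force every coordinate to be divisible by $t$. So $X_K$ has no point over such an extension. A geometrically integral central fibre would provide one for large degree, by the Lang--Weil estimate and Hensel's lemma. Hence $X_K$ has no standard model.
\end{ex}

The second shows that auxiliary variables are needed in every dimension.

\begin{ex}\label{Quartic}
Let $R=\mathbb R[[t]]$, $Q=\sum x_i^2$ and $F=Q^2+t\sum x_i^4$. The quartic $F=0$ is smooth over $K$, being the generic member of a pencil which contains the Fermat quartic. Scale any $A\in GL_N(K)$ so that it is integral and $\bar A\neq0$. Then $F(Ax)$ reduces to $Q(\bar Ax)^2$, which is nonzero because $Q$ is positive definite. Thus every model obtained by a linear change of coordinates has a non-reduced central fibre.
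\end{ex}

\begin{thebibliography}{Kol2}

\bibitem[AFK]{AFK} H. Abban, M. Fedorchuk and I. Krylov, \emph{Stability of fibrations over one-dimensional bases}, Duke Math. J. 171 (2022).

\bibitem[AH]{AH} T. Ananyan and M. Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020).

\bibitem[BIS]{BIS} D. Bejleri, G. Inchiostro and M. Satriano, \emph{Root stack valuative criterion for good moduli spaces}, arXiv:2507.08642.

\bibitem[Be]{Be} O. Benoist, \emph{Degr\'es d'homog\'en\'eit\'e de l'ensemble des intersections compl\`etes singuli\`eres}, Ann. Inst. Fourier 62 (2012).

\bibitem[BDS]{BDS} A. Bik, J. Draisma and A. Snowden, \emph{Two improvements in Brauer's theorem on forms}, arXiv:2401.02067.

\bibitem[Cor]{Cor} A. Corti, \emph{Del Pezzo surfaces over Dedekind schemes}, Ann. of Math. 144 (1996).

\bibitem[Di]{Di} R. Dietmann, \emph{Systems of cubic forms over $p$-adic fields}, arXiv:2611.39908.

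\bibitem[EM]{EM} L. Ein and M. Musta\c{t}\u{a}, \emph{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. 126 (2004).

\bibitem[Gr]{Gr} M. J. Greenberg, \emph{Schemata over local rings}, Ann. of Math. 73 (1961).

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{Zeros of systems of $\mathfrak p$-adic quadratic forms}, Compos. Math. 146 (2010).

\bibitem[KZ]{KZ} D. Kazhdan and T. Ziegler, \emph{Applications of algebraic combinatorics to algebraic geometry}, Indag. Math. 32 (2021).

\bibitem[Kit]{Kit} N. Kitagawa, \emph{On the standard models of del Pezzo fibrations of degree four}, arXiv:2412.14857.

\bibitem[Kol1]{Kol1} J. Koll\'ar, \emph{Polynomials with integral coefficients, equivalent to a given polynomial}, Electron. Res. Announc. Amer. Math. Soc. 3 (1997).

\bibitem[Kol2]{Kol2} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

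\bibitem[LZ]{LZ} A. Lampert and T. Ziegler, \emph{Relative rank and regularization}, Forum Math. Sigma 12 (2024).

\bibitem[LX]{LX} C. Li and C. Xu, \emph{Special test configuration and K-stability of Fano varieties}, Ann. of Math. 180 (2014).

\bibitem[Mu]{Mu} M. Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. 145 (2001).

\bibitem[Sch]{Sch} W. M. Schmidt, \emph{The density of integer points on homogeneous varieties}, Acta Math. 154 (1985).

\bibitem[Ta]{Ta} S. Tanimoto, \emph{On the linear growth conjecture for del Pezzo fibrations}, arXiv:2612.11080.

\bibitem[Ti]{Ti} Z. Tian, \emph{Hasse principle for three classes of varieties over global function fields}, arXiv:1505.06548.

\end{thebibliography}

\end{document}
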